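\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gr}{\mathbb G}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Degenerate Foliations on $\PP^4$]{A Short Proof of the Classification of Degenerate Foliations on $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Fassarella's classification of the codimension one foliations on $\PP^4$ whose Gauss map is not dominant.
\end{abstract}

\maketitle

\section{Introduction}

When the Gauss map of a projective variety has fibers of positive dimension, these fibers are linear spaces, and the variety can be studied through their focal points. The method goes back to Segre \cite{S}; for modern accounts see \cite{GH,AG,MT}.

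A codimension one holomorphic foliation $\F$ on $\PP^n$ also has a Gauss map, and $\F$ is called degenerate if this map is not dominant. In their work on foliations of degree two, Cerveau and Lins Neto \cite{CLn} showed that on $\PP^3$ a degenerate foliation
\begin{enumerate}
\item admits a rational first integral, or
\item comes from $\PP^2$ by a linear projection.
\end{enumerate}
Fassarella \cite[Theorem 5]{F} settled the case of $\PP^4$. There a degenerate foliation without rational first integral belongs to one of six families, whose leaves are cones, joins or bands.

The proof in \cite{F} is the only one we know, and it is the reference given in the recent paper \cite{ACL}. It rests on five other classifications: degenerate foliations on $\PP^3$; order one congruences of lines in $\PP^3$ \cite{Kum}, from which the former is derived; hypersurfaces of Gauss rank two in $\PP^4$ \cite{AG,MT}; order one congruences of planes in $\PP^4$ \cite{Ran}; and surfaces with a two-dimensional family of conics \cite{S3}. It also uses De Poi's result that the tangent lines of a surface in $\PP^4$ never form a congruence of order one \cite{Dep2}.

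Here we prove the same theorem, with the same six families, without assuming any of these results or any lemma of \cite{F}. Beyond basic algebraic geometry we quote only the Darboux--Jouanolou theorem and the description of the cubic surfaces spanning $\PP^4$. There are three simplifications. First, one Lie bracket shows that each focal point is stationary in some direction along the leaves (Proposition \ref{P:bracket}), and a second one shows that a double focal point produces planes inside the leaves. This replaces the theory of rank two hypersurfaces and of congruences of lines, and it gives the theorem on $\PP^3$ at once. Second, Ran's list of foliations by planes follows quickly from the fact that two planes in $\PP^4$ always meet. Third, the bands are identified directly from their planes, so that the seven subcases (i.a)--(ii.d) of \cite{F} become two.

The six families are Fassarella's. We also take from \cite{F} the division according to the number of focal points, the use of joins to produce algebraic leaves, and the idea of passing from bands to a foliation by planes. Classifying threefolds by their focal points is the method of Mezzetti and Tommasi \cite{MT}. Intersecting members of an order one congruence to find its fundamental points is a classical device, used for instance in \cite{Dep,PS}. The four-point argument in Theorem \ref{T:planes} is adapted from the one given for space curves by Pedreira-P\'erez and Sol\'a-Conde \cite[\S 2]{PS}.

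In \S\ref{S:basic} we fix conventions, and in \S\ref{S:fibers} we check that the Gauss map has linear fibers. Foliations by linear spaces are treated in \S\ref{S:linear}. Focal points and the case of $\PP^3$ occupy \S\ref{S:degenerate}. In \S\ref{S:four} we describe the six families and prove the classification, Theorem \ref{T:main}.

\section{Definitions and Conventions}\label{S:basic}

Write $\PP^n=\PP(V)$ with $V=\CC^{n+1}$. A linear subspace of $\PP^n$ and the corresponding subspace of $V$ are denoted by the same letter, and $\spn{\ }$ denotes linear span. For a plane $\Sigma\subset\PP^4$, the pencil of hyperplanes containing it is $\Sigma^*$.

Before differentiating a moving point $p$, we lift it to an affine chart $\{x_0=1\}\subset V$. Thus for a vector field $v$ the derivative $v(p)\in V$ is either zero or independent of $p$. For moving subspaces $W\subset W'$, we write $v(W)\subset W'$ if $v(a)\in W'$ for all local sections $a$ of $W$; it is enough to check this on a frame. The condition $v(W)\subset W$ says that $W$ is constant along the integral curves of $v$.

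A codimension one foliation $\F$ on a variety is given by a nonzero rational $1$-form $\omega$ with $\omega\wedge d\omega=0$, up to a rational factor. A \emph{rational first integral} is a nonconstant rational function that is constant on the leaves. We say that $\F$ \emph{contains} a foliation $\G$ if the leaves of $\G$ are tangent to $\F$.

\begin{definition}
The \emph{Gauss map} $G_\F:\PP^n\dashrightarrow\check\PP^n$ of a codimension one foliation $\F$ on $\PP^n$ sends a point to the hyperplane tangent there to $\F$. Its generic rank is the \emph{rank} of $\F$, and $\F$ is \emph{degenerate} if its rank is less than $n$.
\end{definition}

The two theorems that we quote are the following.

\smallskip
\noindent\textbf{Darboux--Jouanolou} \cite[Theorem 3.3]{Jou}. \emph{A codimension one foliation on $\PP^n$ with infinitely many irreducible invariant algebraic hypersurfaces has a rational first integral.}

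\smallskip
\noindent\textbf{Del Pezzo} (see \cite{EH}). \emph{An irreducible surface of degree at most three that spans $\PP^4$ is either a cone over a twisted cubic or the smooth cubic scroll, that is, the blow-up of $\PP^2$ at a point $o$ embedded by the conics through $o$.}

\smallskip
The next lemma is standard (cf.\ \cite[Lemma 2.2]{CLLPT}).

\begin{lemma}\label{L:descent}
Let $\phi:\PP^n\dashrightarrow X$ be a dominant rational map whose general fiber is irreducible and tangent to $\F$. Then $\F=\phi^*\eta$ for a foliation $\eta$ on $X$.
\end{lemma}

\begin{proof}
For a suitably ordered transcendence basis $u_1,\dots,u_m$ of $\CC(X)$, the foliation is defined by $\omega=du_1+\sum_{i>1}a_i\,du_i$ with $a_i\in\CC(\PP^n)$. Contracting $\omega\wedge d\omega=0$ with a field $w$ tangent to the fibers gives $\omega\wedge\sum_{i>1}w(a_i)\,du_i=0$, so $w(a_i)=0$. Hence $a_i$ is constant on the general fiber, and $a_i\in\CC(X)$.
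\end{proof}

In particular, if the lines through some point are tangent to $\F$, then $\F$ is the pull-back of a foliation on $\PP^{n-1}$ by the projection from that point. We then call $\F$ a \emph{linear pull-back}.

\section{The Fibers of the Gauss Map}\label{S:fibers}

The classical duality argument applies to foliations as follows.

\begin{proposition}\label{P:fibers}
If $\F$ has rank $r$, then near a general point the fibers of $G_\F$ are open subsets of $(n-r)$-planes, and they are tangent to $\F$.
\end{proposition}

\begin{proof}
Lift $G_\F$ locally to a map $h$ with values in $V^*$. Since $h(x)\cdot x=0$, the foliation is defined by
\[
h\cdot dx=-dh\cdot x.
\]
If $dG_\F(w)=0$, then $dh(w)$ is a multiple of $h$, so this form vanishes on $w$. The fibers are therefore tangent to $\F$, and $G_\F$ maps a germ of leaf $M$ submersively onto a manifold $M^*$ of dimension $r-1$. By the same two identities, every $x\in M$ lying over $y\in M^*$ annihilates the projective tangent space of $M^*$ at $y$. The annihilator of this space is an $(n-r)$-plane, and the fiber over $y$ has the same dimension.
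\end{proof}

Thus $r\ge1$. If $r=1$, then $G_\F$ is constant on the leaves and provides a rational first integral.

\section{Foliations by Linear Spaces}\label{S:linear}

A \emph{foliation by $k$-planes} on $\PP^n$ is given by a rational map $\gamma:\PP^n\dashrightarrow\Gr(k,n)$ such that, for general $x$, the $k$-plane $\gamma(x)$ contains $x$ and $\gamma$ is constant on it. For instance, by Proposition \ref{P:fibers}, the kernel of $dG_\F$ defines a foliation by $(n-r)$-planes contained in $\F$.

The closure $B$ of the image of $\gamma$ is the \emph{base}; it is irreducible of dimension $n-k$. Let $\Delta$ be the indeterminacy locus of $\gamma$, that is, the set of points across which $\gamma$ does not extend holomorphically. It is algebraic of dimension at most $n-2$.

Let $L\in B$ be a smooth point and $x\in L$ a vector. Extend $x$ to a local section $a$ of the tautological bundle on $B$, and put
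\[
A_x:T_LB\longrightarrow V/L,\qquad A_x(v)=v(a)\bmod L.
\]
By the Leibniz rule this map depends only on $x$, and it does so linearly. Its source and target have dimension $n-k$. If $x\notin\Delta$ and $L=\gamma(x)$, differentiating the relation $x\in\gamma(x)$ gives
\begin{equation}\label{E:inverse}
A_x(d\gamma(u))=u\bmod L\qquad\text{for all } u\in T_x\PP^n.
\end{equation}

\begin{lemma}\label{L:Delta}
A point outside $\Delta$ lies on exactly one member of $B$. For general $L\in B$, the set $L\cap\Delta$ is the zero set of $x\mapsto\det A_x$, which is a nonzero form of degree $n-k$ on $L$.
\end{lemma}

\begin{proof}
The variety $\Lambda=\{(x,L)\in\PP^n\times B: x\in L\}$ is irreducible of dimension $n$, so it is the closure of the graph of $\gamma$. This gives the first assertion. For a smooth point $L$ of $B$, the projection $\Lambda\to\PP^n$ is a local biholomorphism at $(x,L)$ exactly when $A_x$ is invertible. If $x\notin\Delta$, then $(\mathrm{id},\gamma)$ is a local inverse. Conversely, a local inverse extends $\gamma$ holomorphically across $x$. Finally, a general $L$ is not contained in $\Delta$.
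\end{proof}

\subsection{Planes in $\PP^4$}
We need Ran's classification in the following form.

\begin{theorem}[Ran \cite{Ran}]\label{T:planes}
A foliation by planes on $\PP^4$ satisfies one of the following:
\begin{enumerate}
\item its planes have a common point;
\item there are a plane $\Sigma$ and a morphism $\ell:\Sigma^*\to\Gr(1,4)$, with $\ell(\pi)\subset\pi$, such that its general planes are the planes $\xi$ with $\ell(\pi)\subset\xi\subset\pi$, $\pi\in\Sigma^*$;
\item its general planes are those of the conics on a smooth cubic scroll.
\end{enumerate}
\end{theorem}

\begin{proof}
We first observe that (2) holds as soon as some plane $\Sigma$ meets the general $\xi\in B$ in a line. Indeed, $\xi$ then lies in a member of $\Sigma^*$. For general $\pi\in\Sigma^*$, the planes $\gamma(x)$ with $x\in\pi$ form a curve in the dual space of $\pi$. Only one of them passes through a general point of $\pi$, so this curve is a line. In other words, these planes form a pencil, with an axis $\ell(\pi)$. The axis is $\gamma(x_1)\cap\gamma(x_2)$, where $x_1,x_2$ are the intersections of $\pi$ with two fixed general lines. So $\ell$ is rational on $\Sigma^*\cong\PP^1$, hence a morphism.

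If two general members of $B$ meet in a line, we can take one of them as $\Sigma$. So assume that they meet in a single point. By Lemma \ref{L:Delta} this point lies in $\Delta$. For general $\xi$, let $C_\xi$ be the closure of the set of points $\xi\cap\xi'$ with $\xi'$ general. It is an irreducible subset of the conic $\xi\cap\Delta$, so it is a point, a line or a smooth conic.

If it is a point, we get (1). If it is a line, then the lines $C_\xi$ meet pairwise, since $C_\xi$ and $C_{\xi'}$ both contain $\xi\cap\xi'$. They are therefore concurrent, which gives (1), or contained in a plane $\Sigma$, which gives (2).

Suppose then that $C_\xi=\xi\cap\Delta$ is a smooth conic. These conics sweep out an irreducible surface $S\subset\Delta$ that spans $\PP^4$. The line through two distinct points $a,b\in C_\xi$ meets $\Delta$ only at $a$ and $b$, so by Lemma \ref{L:Delta} the pair $(a,b)$ determines $\xi$. Such pairs thus form a four-dimensional set, which contains a dense open subset of $S\times S$. The planes containing one of the remaining pairs of distinct points form a family of dimension at most $3+2<\dim\Gr(2,4)$. Hence a general plane $\Pi$ does not belong to $B$ and meets $S$ in $\deg S$ points, any two of which lie on one of our conics.

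If there were four such points $a,b,c,d$, the lines $\spn{a,b}$ and $\spn{c,d}$ would cut $\Delta$ in the disjoint sets $\{a,b\}$ and $\{c,d\}$. They would be distinct lines of $\Pi$ meeting at a point $x\notin\Delta$. Each lies in a member of $B$, which must be $\gamma(x)$. This gives $\Pi=\gamma(x)\in B$, a contradiction. So $\deg S\le3$.

A cone over a twisted cubic contains no smooth conic, because a plane curve cannot project onto the cubic. By del Pezzo's theorem $S$ is the smooth scroll. Its exceptional curve is a line. An irreducible curve of degree $e$ in $\PP^2$ with multiplicity $m$ at $o$ has degree $2e-m$ on $S$, and $m<e$ if $e>1$. So the smooth conics of $S$ are the images of the lines that miss $o$. They form an irreducible two-dimensional family, and (3) follows.
\end{proof}

\section{Foliations of Rank $n-1$}\label{S:degenerate}

\subsection{Focal Points}\label{Su:focal}
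Let $\F$ have rank $n-1$ on $\PP^n$, $n\ge3$, and let $\gamma:\PP^n\dashrightarrow B$ be the foliation by lines given by Proposition \ref{P:fibers}. Along a general line $L\in B$ the tangent hyperplane $H$ of $\F$ is constant. By Lemma \ref{L:descent}, $\F$ is the pull-back of a foliation on $B$. Let $T$ be the tangent distribution of the latter; it is involutive of rank $n-2$. By \eqref{E:inverse} we have $T=A_x^{-1}(H/L)$ for general $x\in L$. Since $A_x$ is linear in $x$, a local vector field $v$ on $B$ satisfies
\begin{equation}\label{E:T}
v\in T\quad\Longleftrightarrow\quad v(L)\subset H.
\end{equation}
In particular
\[
\delta(x)=\det\bigl(A_x|_T:T\longrightarrow H/L\bigr)
\]
is a nonzero form of degree $n-2$ on $L$. In rational frames its coefficients lie in $\CC(B)$.

\begin{definition}
The zeros of $\delta$ are the \emph{focal points} of $\F$ on $L$.
\end{definition}

They lie in $\Delta$, by Lemma \ref{L:Delta}. We work on a small ball $U$ around a general point of $B$, and pass to a smaller ball whenever we need constant ranks or nonvanishing vector fields. Each focal point is then a holomorphic map $p:U\to\Delta$ whose coordinates are algebraic over $\CC(B)$.

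\begin{proposition}\label{P:bracket}
Let $p$ be a focal point.
\begin{enumerate}
\item There is a nonzero vector field in $T$ that annihilates $p$.
\item If all of $T$ annihilates $p$, then $\F$ is a linear pull-back or has a rational first integral.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By definition there is a nonzero field $v\in T$ with $v(p)\in L$. If $v(p)=0$ we are done, so assume $L=\spn{p,v(p)}$. Since $\dim\Delta<\dim B$, there is also a nonzero field $w$ with $w(p)=0$. Suppose that $w\notin T$. Then $w$ and $T$ span the tangent bundle of $U$, so by \eqref{E:T} every first derivative of $p$ lies in $H$. Therefore
\[
w(v(p))=[w,v](p)\in H.
\]
Thus $w(L)\subset H$, which contradicts \eqref{E:T}. So $w\in T$.

(2) If $p$ is constant, all the lines of $B$ pass through it and $\F$ is a linear pull-back. Otherwise some coordinate of $p\circ\gamma$ is a nonconstant algebraic function that is locally constant on the leaves. Its level sets give infinitely many invariant algebraic hypersurfaces, and the Darboux--Jouanolou theorem applies.
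\end{proof}

\subsection{The Case of $\PP^3$}
The following consequence is not needed later.

\begin{theorem}[Cerveau--Lins Neto \cite{CLn}]
A degenerate foliation on $\PP^3$ is a linear pull-back or has a rational first integral.
\end{theorem}

\begin{proof}
Rank one was settled in \S\ref{S:fibers}. In rank two there is one focal point and $T$ has rank one, so part (1) of Proposition \ref{P:bracket} gives the hypothesis of part (2).
\end{proof}

\section{Degenerate Foliations on $\PP^4$}\label{S:four}

\subsection{The Six Families}\label{Su:examples}
We list the examples of \cite[\S 6.1]{F}, keeping their numbers.

\subsubsection{Cones}

\begin{example}\label{X:cone}
$\F$ is the pull-back of a foliation on $\PP^3$ by a linear projection.
\end{example}

\subsubsection{Joins}

\begin{example}\label{X:join}
Take an irreducible surface $S$ and an irreducible curve $C$, not a line, such that $(s,c)\mapsto\spn{s,c}$ maps $S\times C$ birationally onto the base of a foliation by lines. Let $\phi:\PP^4\dashrightarrow S$ send a general point of $\spn{s,c}$ to $s$. Then $\F=\phi^*\eta$, where $\eta$ is a foliation on $S$.
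\end{example}

\subsubsection{Bands}
The next three examples start from a plane $\Sigma$ and a morphism $\ell:\Sigma^*\to\Gr(1,4)$ with $\ell(\pi)\subset\pi$. These define a foliation by planes $\gamma:\PP^4\dashrightarrow B$, namely $\gamma(x)=\spn{x,\ell(\pi)}$ with $\pi=\spn{x,\Sigma}$.

\begin{example}\label{X:curve}
Take a curve $C\subset\Sigma$, not a line, and a morphism $\psi$ from $\Sigma^*$ onto $C$. For general $\pi$, let $\ell(\pi)$ be the tangent line of $C$ at $\psi(\pi)$. Then $\F=\gamma^*\eta$, where $\eta$ is a foliation on $B$.
\end{example}

Now let $\psi:\Sigma^*\to|\mathcal O_\Sigma(d)|$ be a nonconstant morphism. Assume that, for general $\pi$, the line $\ell(\pi)$ meets $\Sigma$ in a single point $\mu(\pi)$, and that the curve $\psi(\pi)$ is irreducible with multiplicity $d-1$ at $\mu(\pi)$. The surface
\[
X=\{(\pi,p)\in\Sigma^*\times\Sigma: p\in\psi(\pi)\}
\]
is generically finite over $\Sigma$. Let $\eta_X$ be the foliation on $X$ whose direction at $(\pi,p)$ projects to the direction of the line $\spn{p,\mu(\pi)}$. For a general point $x$, with $\pi=\spn{x,\Sigma}$, the plane $\gamma(x)$ meets $\psi(\pi)$ in exactly one point $p\ne\mu(\pi)$. Equivalently, $\spn{x,p}$ is the line through $x$ that meets $\ell(\pi)$ and $\psi(\pi)$ at distinct points. Put $\phi_X(x)=(\pi,p)$.

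\begin{example}\label{X:riccati}
$\F=\phi_X^*\eta_X$ with $d=1$, so that $\psi(\pi)$ is a line missing $\mu(\pi)$.
\end{example}

\begin{example}\label{X:higher}
$\F=\phi_X^*\eta_X$ with $d>1$.
\end{example}

The last family comes from the cubic scroll.

\begin{example}\label{X:scroll}
The conics on a smooth cubic scroll correspond to the lines of $\PP^2$, and their planes are the fibers of a rational map $\varphi:\PP^4\dashrightarrow\check\PP^2$. Then $\F=\varphi^*\theta$, where $\theta$ is a nondegenerate foliation on $\check\PP^2$.
\end{example}

\begin{remark}
In \cite[Example 5]{F} the condition $\ell(\pi)\cap\Sigma=\mu(\pi)$ is written for all $\pi$. We impose it for general $\pi$, which is the sense in which it is obtained in case (ii) of the proof there. Finitely many of the lines $\ell(\pi)$ may lie in $\Sigma$.
\end{remark}

\begin{remark}
All these foliations are degenerate. On a cone or a join the tangent hyperplane is constant along the lines. In the other examples $\F$ contains a foliation by planes, and $G_\F$ sends each plane $\xi$ into the pencil $\xi^*$.
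\end{remark}

\subsection{The Classification}

\begin{theorem}[Fassarella \cite{F}]\label{T:main}
A degenerate codimension one foliation on $\PP^4$ has a rational first integral or is one of the foliations of Examples \ref{X:cone}--\ref{X:scroll}.
\end{theorem}

\begin{proof}
Assume that $\F$ has no rational first integral and is not a linear pull-back. By \S\ref{S:fibers} its rank is two or three, and in rank two it contains a foliation by planes. In rank three we use the notation of \S\ref{Su:focal}. Then $T$ has rank two, $\delta$ is a quadratic form, and by Proposition \ref{P:bracket}
\begin{equation}\label{E:rankone}
dp|_T \text{ has rank one for each focal point } p.
\end{equation}
So it suffices to treat the three cases below. The second will be reduced to the third.

\medskip
\noindent\textbf{Case (I): $\F$ has rank three and two distinct focal points $p_1,p_2$.}

Let $w_i$ span the kernel of $dp_i|_T$. Since $L=\spn{p_1,p_2}$, the map $(p_1,p_2)$ is an immersion of the threefold $U$. Hence $w_1,w_2$ are independent, and the ranks of $p_1$ and $p_2$ add up to at least three. Each rank is at most $\dim\Delta\le2$.

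Suppose that both ranks are two. The integral curves of $w_i$ are then the fibers of $p_i$, so they are algebraic. Let $N$ be a germ of leaf of $T$. By \eqref{E:rankone}, $p_1(N)$ is a germ of curve. It is the image of an integral curve of $w_2$, so it is algebraic, and the same holds for $p_2(N)$ by symmetry. The leaf of $\F$ over $N$ thus lies in the join of two algebraic curves, a variety of dimension at most three. As $N$ is arbitrary, the Darboux--Jouanolou theorem gives a rational first integral, contrary to our assumption.

We may therefore assume that $p_1$ has rank two and $p_2$ has rank one. Having different ranks, the two roots of $\delta$ are not conjugate over $\CC(B)$. So they are dominant rational maps $p_1:B\dashrightarrow S$ and $p_2:B\dashrightarrow C$ to a surface and a curve. The map $(p_1,p_2):B\dashrightarrow S\times C$ is generically injective, hence birational. The general fiber of $\phi=p_1\circ\gamma$ is a cone over $C$, so it is irreducible. It is tangent to $\F$ because $\ker dp_1=\spn{w_1}\subset T$. By Lemma \ref{L:descent}, $\F=\phi^*\eta$ for a foliation $\eta$ on $S$. If $C$ were a line, these cones would be the planes containing $C$, and $\F$ would be a linear pull-back. So $\F$ is as in Example \ref{X:join}.

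\medskip
\noindent\textbf{Case (II): $\F$ has rank three and a double focal point $p$.}

By \eqref{E:rankone} there is a frame $w,v$ of $T$ with $w(p)=0$ and $v(p)\ne0$. Complete $p$ to a frame $p,a$ of $L$. In $\bigwedge^2(H/L)$ we have
\[
\delta(sa+tp)=s^2\,w(a)\wedge v(a)+st\,w(a)\wedge v(p).
\]
This form is a nonzero multiple of $s^2$. Hence $w(a)\notin L$, and $v(p)$ belongs to the plane $\xi=\spn{p,a,w(a)}\subset H$.

Since $[w,v]\in T$, the vector $w(v(p))=[w,v](p)$ is a multiple of $v(p)$. So the line $\spn{p,v(p)}$ is constant along the integral curves of $w$, while $L$ is not. These two lines are therefore different, and $\xi=\spn{p,a,v(p)}$. The field $w$ sends each of these three generators into $\xi$. Thus, along an integral curve of $w$, the plane $\xi$ stays fixed and the line $L$ sweeps out an open subset of it.

The double root $p$ depends rationally on $L$, and so does $\xi=L+dp(T)$. It follows that $x\mapsto\xi(\gamma(x))$ is a foliation by planes. It is contained in $\F$ because $\xi\subset H$.

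\medskip
\noindent\textbf{Case (III): $\F$ contains a foliation by planes.}

Now let $\gamma:\PP^4\dashrightarrow B$ denote this foliation. By Lemma \ref{L:descent}, $\F=\gamma^*\eta$ for a foliation $\eta$ on the surface $B$, and $\eta$ has no rational first integral. The planes have no common point, since $\F$ is not a linear pull-back. This leaves (2) and (3) of Theorem \ref{T:planes}.

In (3) we may regard $\eta$ as a foliation $\theta$ on $\check\PP^2$. It has no rational first integral, so it is nondegenerate by \S\ref{S:fibers}. This is Example \ref{X:scroll}.

In (2), suppose first that every $\ell(\pi)$ lies in $\Sigma$. These lines are not concurrent, so they form a curve of degree at least two in the dual plane. By biduality they are the tangent lines of a curve $C\subset\Sigma$ that is not a line. The point of contact defines a morphism $\psi$ from $\Sigma^*$ onto $C$. This is Example \ref{X:curve}.

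Finally, suppose that the general $\ell(\pi)$ meets $\Sigma$ in a point $\mu(\pi)$. A general $\xi\in B$ determines the hyperplane $\pi=\spn{\xi,\Sigma}$ and the line $m=\xi\cap\Sigma$, and $\xi=\spn{\ell(\pi),m}$. For fixed $\pi$, the line $m$ runs through the pencil of lines of $\Sigma$ through $\mu(\pi)$.

Let $v$ be a nonzero rational vector field tangent to $\eta$. The map $a\mapsto v(a)\bmod m$ is $\CC(B)$-linear from $m$, of rank two, to $\Sigma/m$, of rank one. A nonzero element of its kernel gives a rational map $p:B\dashrightarrow\Sigma$ with $p\in m$ and $v(p)\in m$. If $v(p)$ were zero, $p$ would either be a point common to all the planes or yield a first integral of $\eta$. Hence
\begin{equation}\label{E:m}
m=\spn{p,v(p)}.
\end{equation}
If the image of $p$ were a curve, $m$ would be its tangent line at $p$. The tangent lines of this irreducible curve would then fill a pencil, which biduality forbids. So $p$ is dominant. In particular $p\ne\mu(\pi)$ for general $\xi$, and
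\[
m=\spn{p,\mu(\pi)},\qquad \xi=\spn{p,\ell(\pi)}.
\]

Thus $\xi\mapsto(\pi,p)$ maps $B$ birationally onto a hypersurface $X\subset\Sigma^*\times\Sigma$ that dominates both factors. The equation of $X$ defines a nonconstant morphism $\psi:\Sigma^*\to|\mathcal O_\Sigma(d)|$ for some $d\ge1$. For general $\pi$, the map $m\mapsto p$ parametrizes the curve $\psi(\pi)$, and its inverse is the projection from $\mu(\pi)$. Therefore $\psi(\pi)$ is irreducible and has multiplicity $d-1$ at $\mu(\pi)$. When $B$ is identified with $X$, the map $\gamma$ becomes $\phi_X$, and \eqref{E:m} says that $\eta$ becomes $\eta_X$. This is Example \ref{X:riccati} if $d=1$ and Example \ref{X:higher} if $d>1$.
\end{proof}

\end{document}
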